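# Joint chance constraints with known mean and covariance: an exact semidefinite reformulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider linear inequalities with uncertain right-hand sides that must hold jointly with probability at least $1-\varepsilon$ under every distribution with a given mean and covariance. Exact convex reformulations were known for one inequality and for a two-sided pair. In general, only conservative approximations and a non-convex exact reformulation were available. We prove that the feasible set is convex for any number of inequalities and every $\varepsilon\in(0,1)$, and we give an explicit semidefinite representation of polynomial size. The optimization problem is therefore solvable in polynomial time. We also show that the bilinear reformulation of Zymler, Kuhn and Rustem has no spurious local minima, and we prove two Brunn–Minkowski-type inequalities for the multivariate Chebyshev bound.

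## 1. Introduction

### 1.1 The problem

Let $\mathcal P$ be the set of all distributions on $\mathbb R^n$ with mean $0$ and covariance $\Sigma$. Let $A$ have rows $a_1^\top,\dots,a_m^\top$. For $b\in\mathbb R^m$ and $\varepsilon\in(0,1)$ put
$$
\varphi(b)=\sup_{\mathbb P\in\mathcal P}\mathbb P(A\xi\not\le b),\qquad
F_\varepsilon=\{b:\varphi(b)\le\varepsilon\},\qquad
\kappa=\sqrt{(1-\varepsilon)/\varepsilon}.
$$
The distributionally robust joint chance constrained program with right-hand side uncertainty is
$$
\min\{f^\top x:\ Hx\le h,\ \ b(x)\in F_\varepsilon\},\tag{P}
$$
where $b(\cdot)$ is affine.

We assume that **$\Sigma\succ0$ and that the $a_i$ are nonzero and span $\mathbb R^n$**. Gaussian elimination reduces every instance to this case:

- A nonzero mean is absorbed into $b$, and a singular $\Sigma$ is restricted to its range.
- Zero rows are deterministic constraints.
- If the rows do not span, choose coordinates $\xi=(\xi',\xi'')$ with uncorrelated blocks, where $\xi'$ is a basis of the linear forms $a_i^\top\xi$. Then discard $\xi''$. This loses nothing, since every admissible law of $\xi'$ extends by taking $\xi''$ independent.

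### 1.2 Previous results

For *fixed* $b$, the number $\varphi(b)$ is the sharp multivariate Chebyshev bound [12, 14]. It is the value of a semidefinite program (SDP) [3, 17]. That SDP multiplies $b$ by other variables, so it does not solve (P).

Exact convex reformulations of the constraint were known in two cases:

- one inequality, by El Ghaoui, Oks and Oustry [9] and Calafiore and El Ghaoui [5];
- a two-sided pair $a_2=-a_1$, by Xie and Ahmed [19].

Hanasusanto, Roitch, Kuhn and Wiesemann [11] obtained conic reformulations for arbitrary $m$ when the covariance is replaced by a positively homogeneous dispersion measure. Xie and Ahmed [20] gave further sufficient conditions for convexity, such as a single moment constraint or linear moment constraints. These results do not cover a prescribed mean and covariance.

For general $m$, the best known approach is that of Zymler, Kuhn and Rustem [21], building on Chen, Sim, Sun and Teo [6]. Write $\mathrm{CVaR}_\varepsilon(Z)=\inf_\tau\{\tau+\mathbb E(Z-\tau)_+/\varepsilon\}$. For scaling factors $\alpha\in(0,\infty)^m$ they impose
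$$
\sup_{\mathbb P\in\mathcal P}\mathrm{CVaR}_\varepsilon\Big(\max_i\alpha_i(a_i^\top\xi-b_i)\Big)\le0.\tag{1}
$$
For fixed $\alpha$ this is a conservative SDP approximation. It becomes exact when $\alpha$ is optimized, but the problem is then bilinear and is treated by alternating minimization. The survey [13] notes that "it appears to be difficult to simultaneously optimize such scaling parameters and the decision $x$". To my knowledge, neither the convexity of $F_\varepsilon$ nor the complexity of (P) was known.

### 1.3 New results

Let $\mathcal E$ be the set of pairs $i<j$ such that $a_j$ is not a positive multiple of $a_i$. Let $\mathbf 1$ be the all-ones vector.

**Theorem 1 (exact SDP).** *Let $\varepsilon\in(0,1)$. Then $b\in F_\varepsilon$ if and only if there are symmetric matrices $R\in\mathbb R^{n\times n}$, $\Gamma\in\mathbb R^{m\times m}$ and vectors $s,w\in\mathbb R^m$, $y\in\mathbb R^{\mathcal E}$ such that*
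$$
\operatorname{tr}(\Sigma R)\le1,\qquad b,\ s,\ w,\ y,\ \Gamma\ \text{ are entrywise nonnegative},\tag{S1}
$$
$$
R\succeq s_ia_ia_i^\top,\qquad b_i^2w_i^2s_i\ge1\qquad(i=1,\dots,m),\tag{S2}
$$
$$
R+y_{ij}(a_ia_j^\top+a_ja_i^\top)\succeq0,\qquad b_ib_jy_{ij}\Gamma_{ij}\ge1\qquad((i,j)\in\mathcal E),\tag{S3}
$$
$$
\begin{pmatrix}\mathbf 1\mathbf 1^\top-\Gamma&w\\ w^\top&\varepsilon/(1-\varepsilon)\end{pmatrix}\succeq0.\tag{S4}
$$
*Every solution has $R\succ0$, and the scaling factors $\alpha_i=(a_i^\top R^{-1}a_i)^{-1/2}$ satisfy (1).*

Each product inequality says that a geometric mean of nonnegative variables is at least $1$. It can be written with a constant number of $2\times2$ linear matrix inequalities [2]. So (S1)–(S4) is an SDP system **jointly in $b$ and the auxiliary variables**, with $O(n^2+m^2)$ variables. The odds $\varepsilon/(1-\varepsilon)$ enter linearly and may also be a decision variable.

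**Theorem 2 (polynomial time).** *Let (P) have rational data, including a bound $\rho$ such that $Hx\le h$ implies $\|x\|_\infty\le\rho$. Let $\mathrm{OPT}\in\mathbb R\cup\{+\infty\}$ be its value, and let $\delta\in(0,1)$. In time polynomial in the input length and $\log(1/\delta)$, one can either certify that (P) is infeasible or find $x$ with*
$$
Hx\le h+\delta\mathbf 1,\qquad b(x)+\delta\mathbf 1\in F_\varepsilon,\qquad f^\top x\le\mathrm{OPT}+\delta .
$$

Convexity extends to nonlinear constraints and uncertain moments. This gives a counterpart of Prékopa's convexity theorem [16] with no log-concavity assumption.

**Corollary 3.** *Let $g(x,\xi)$ be real-valued and jointly convex. Let $\mathcal Q$ consist of all distributions on $\mathbb R^n$ whose mean–covariance pair lies in an arbitrary given set. Then $\{x:\mathbb P(g(x,\xi)\le0)\ge1-\varepsilon\ \ \forall\,\mathbb P\in\mathcal Q\}$ is convex.*

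On $\Omega=\{b:\varphi(b)<1\}$ define
$$
r(b)=\sqrt{(1-\varphi(b))/\varphi(b)}.
$$
This is finite, because a small mass can always be placed far away, so $\varphi>0$. Theorem 1 gives $\Omega\subseteq(0,\infty)^m$.

**Theorem 4.** *Let $b^0,b^1\in\Omega$ and $t\in[0,1]$.*

*(a) The vector with entries $b_i=(b_i^0)^{1-t}(b_i^1)^t$ lies in $\Omega$, and $r(b)\ge r(b^0)^{1-t}r(b^1)^t$.*

*(b) The vector $b=(1-t)b^0+tb^1$ lies in $\Omega$, and $r(b)\ge(1-t)r(b^0)+t\,r(b^1)$.*

*(c) The set of pairs $(b,\log\alpha)$ satisfying (1) is convex. Hence, if the chance constraint in (P) is replaced by (1) with $\alpha$ variable, every local minimizer $(x,\alpha)$ is global.*

Parts (a) and (b) are analogues, for the Chebyshev bound, of the log-Brunn–Minkowski inequality [4] and Ehrhard's inequality [8]. Both are equalities when $m=1$.

Section 5 adds a short reduction showing that Theorem 2 fails, unless P = NP, if $A$ may depend on $x$.

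### 1.4 The idea

A related construction appears in the work of Chen, Kuhn and Wiesemann [7] on Wasserstein balls. They use separating hyperplanes to describe a chance constraint by a parametrized family of convex inner approximations whose best member is exact. They also show that the CVaR approximation with weights proportional to $1/\|a_i\|_*$ is a condition on the *minimum signed distance* to the unsafe half-spaces. In their setting the norm is fixed by the Wasserstein metric and finding the best parameter is NP-hard. Recent work there uses local methods [18].

In our problem no norm is given, so we make **the norm itself the parameter**. The proof has three steps:

1. For the best Euclidean norm, the signed-distance approximation is exact (Lemma 5).
2. A separating hyperplane reduces the resulting condition to one involving only pairs of rows (Lemma 6).
3. The pairwise conditions are convex in the matrix defining the norm (Lemma 7).

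## 2. Proof of Theorem 1

For $R\succ0$ let $\|\xi\|_R=\sqrt{\xi^\top R\xi}$, with dual norm $\|a\|_*=\sqrt{a^\top R^{-1}a}$. Put
$$
\beta_i=\|a_i\|_*,\qquad d_R(\xi)=\min_i\frac{b_i-a_i^\top\xi}{\beta_i}.
$$
The function $d_R$ is the minimum signed distance of [7] in this norm. It is $1$-Lipschitz for $\|\cdot\|_R$.

We use two standard facts. The first is moment duality [12] (see also [17, 21]). For $\Sigma\succ0$ and every Borel set $U$,
$$
\sup_{\mathbb P\in\mathcal P}\mathbb P(U)=\inf\{\mathbb E\,q(\xi):\ q\text{ a polynomial of degree at most }2,\ q\ge1_U\}.\tag{2}
$$
The infimum is attained, because the nonnegative such $q$ with $\mathbb Eq\le1$ form a compact set. The second is the dual form of CVaR:
$$
\varepsilon\,\mathrm{CVaR}_\varepsilon(Z)=\max\{\mathbb E[\zeta Z]:\ 0\le\zeta\le1,\ \mathbb E\zeta=\varepsilon\}.\tag{3}
$$
By (3), $\mathrm{CVaR}_\varepsilon(Z)\le0$ implies $\mathbb P(Z>0)\le\varepsilon$. So (1) implies $b\in F_\varepsilon$.

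### 2.1 The best norm is exact

The first lemma restates the ellipsoidal certificates of [14, 17] and the exactness result of [21] in terms of signed distances.

**Lemma 5.** *We have $b\in F_\varepsilon$ if and only if there are $R\succ0$ and $c\in\mathbb R^n$ with*
$$
\operatorname{tr}(\Sigma R)\le1,\qquad d_R(c)\ge\sqrt{(1+\|c\|_R^2)/\varepsilon}.\tag{4}
$$
*If (4) holds, then (1) holds with $\alpha_i=1/\beta_i$.*

*Proof.* Let $b\in F_\varepsilon$ and $K=\{\xi:A\xi\le b\}$. By (2) there is a quadratic $q\ge0$ with $q\ge1$ outside $K$ and $\mathbb Eq\le\varepsilon$. Write
$$
q(\xi)=(\xi-c)^\top P(\xi-c)+q_0,\qquad P\succeq0,\quad 0\le q_0\le\varepsilon .
$$
Replacing $q$ by $(q-q_0)/(1-q_0)$ preserves all these properties, so assume $q_0=0$.

The set $\{q<1\}$ lies in $K$, and $K$ contains no line because the $a_i$ span. Hence $P\succ0$. Put $\tau=\operatorname{tr}(\Sigma P)$ and $R=P/\tau$. The open $\|\cdot\|_R$-ball of radius $\tau^{-1/2}$ about $c$ lies in $K$, so $d_R(c)\ge\tau^{-1/2}$. Also $\tau(1+\|c\|_R^2)=\mathbb Eq\le\varepsilon$. This gives (4).

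Conversely, assume (4). Fix $\mathbb P\in\mathcal P$ and let $Y=\|\xi-c\|_R$, so that $\mathbb EY^2\le1+\|c\|_R^2$. Since $(Y-\tau)_+\le Y^2/(4\tau)$ for every $\tau>0$, we have $\mathrm{CVaR}_\varepsilon(Y)\le\sqrt{\mathbb EY^2/\varepsilon}$. Since $-d_R(\xi)\le Y-d_R(c)$,
$$
\mathrm{CVaR}_\varepsilon(-d_R(\xi))\le\sqrt{(1+\|c\|_R^2)/\varepsilon}-d_R(c)\le0 .
$$
This is (1) with $\alpha_i=1/\beta_i$, and it implies $b\in F_\varepsilon$. ∎

### 2.2 Eliminating the centre

Fix $R\succ0$ and define
$$
\hat b(c)=Ac+\sqrt{(1+\|c\|_R^2)/\varepsilon}\;\beta,\qquad
N=\varepsilon^{-1}\beta\beta^\top-AR^{-1}A^\top .
$$
The second condition in (4) says exactly that $b\ge\hat b(c)$. Since $\varepsilon^{-1}=1+\kappa^2$,
$$
N_{ij}=\kappa^2\beta_i\beta_j+M_{ij},\qquad M_{ij}:=\beta_i\beta_j-a_i^\top R^{-1}a_j .\tag{5}
$$
By Cauchy–Schwarz, $M_{ij}\ge0$, with equality if and only if $a_j$ is a positive multiple of $a_i$.

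**Lemma 6.**

*(a) For every $c$, the vector $\hat b(c)$ has positive entries and $\hat b(c)\hat b(c)^\top\succeq N$.*

*(b) If $\mu^\top b\ge\sqrt{\mu^\top N\mu}$ for all $\mu\ge0$, then $b\ge\hat b(c)$ for some $c$.*

*Proof.* Since $|a_i^\top c|\le\beta_i\|c\|_R$,
$$
\hat b_i(c)\ge(\varepsilon^{-1/2}-1)\,\beta_i\sqrt{1+\|c\|_R^2}>0.\tag{6}
$$
For $\mu\in\mathbb R^m$ put $v=A^\top\mu$ and $t=\beta^\top\mu/\sqrt\varepsilon$. Then
$$
\mu^\top\hat b(c)=v^\top c+t\sqrt{1+\|c\|_R^2},\qquad \mu^\top N\mu=t^2-\|v\|_*^2 .
$$
When the last quantity is positive, call its square root $\Delta$.

(a) We must show $(\mu^\top\hat b(c))^2\ge\mu^\top N\mu$, which is the reverse Cauchy–Schwarz inequality of Lorentzian geometry. We may assume $\mu^\top N\mu>0$. Cauchy–Schwarz in $\mathbb R^2$ gives
$$
|v^\top c|+\Delta\le\|v\|_*\|c\|_R+\Delta\cdot1\le|t|\sqrt{1+\|c\|_R^2}.
$$
Hence $|\mu^\top\hat b(c)|\ge\Delta$.

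(b) Let $\mathcal B=\{b':b'\ge\hat b(c)\text{ for some }c\}$. This set is convex because each $\hat b_i$ is convex. It is closed because (6) bounds $c$ in terms of $b'$.

Suppose $b\notin\mathcal B$. A separating hyperplane gives $\mu\ne0$ with $\mu^\top b<\mu^\top b'$ for all $b'\in\mathcal B$. Since $\mathcal B$ is upward closed, $\mu\ge0$. Therefore $\|v\|_*\le\beta^\top\mu<t$, and $\Delta>0$.

Take $c=-R^{-1}v/\Delta$. Then $\sqrt{1+\|c\|_R^2}=t/\Delta$, so
$$
\mu^\top b<\mu^\top\hat b(c)=\frac{t^2-\|v\|_*^2}{\Delta}=\sqrt{\mu^\top N\mu}.
$$
This contradicts the hypothesis. ∎

### 2.3 The pairwise conditions are convex in the norm

**Lemma 7.** *For $R\succ0$ and scalars $s,y\ge0$,*
$$
R\succeq s\,a_ia_i^\top\iff s\beta_i^2\le1,\qquad
R+y(a_ia_j^\top+a_ja_i^\top)\succeq0\iff yM_{ij}\le1 .
$$

*Proof.* Multiply both sides of each matrix by $R^{-1/2}$, and put $p=R^{-1/2}a_i$, $q=R^{-1/2}a_j$. The only nonzero eigenvalue of $pp^\top$ is $\beta_i^2$. The nonzero eigenvalues of $pq^\top+qp^\top$ are the nonzero numbers among
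$$
p^\top q+\|p\|_2\|q\|_2\ge0\qquad\text{and}\qquad p^\top q-\|p\|_2\|q\|_2=-M_{ij}.
$$
Both equivalences follow. ∎

### 2.4 Completing the proof

By a Schur complement, (S4) is equivalent to
$$
\Gamma+\kappa^2ww^\top\preceq\mathbf 1\mathbf 1^\top.\tag{7}
$$

*Necessity.* Let $b\in F_\varepsilon$. Take $R,c$ from Lemma 5 and write $\hat b=\hat b(c)$, so that $b\ge\hat b>0$. Set
$$
s_i=\beta_i^{-2},\qquad w_i=\frac{\beta_i}{\hat b_i},\qquad
\Gamma_{ij}=\frac{M_{ij}}{\hat b_i\hat b_j},\qquad
y_{ij}=\frac1{M_{ij}}\quad((i,j)\in\mathcal E).
$$
Then (S1) holds. The matrix inequalities in (S2) and (S3) hold by Lemma 7, and the product inequalities hold because $b\ge\hat b$. With $D=\operatorname{diag}(\hat b)$, equation (5) and Lemma 6(a) give
$$
\Gamma+\kappa^2ww^\top=D^{-1}ND^{-1}\preceq D^{-1}\hat b\hat b^\top D^{-1}=\mathbf 1\mathbf 1^\top .
$$
This is (7).

*Sufficiency.* Assume (S1)–(S4). The product inequalities force $b,s,w,y>0$. Thus $R\succeq\frac1m\sum_is_ia_ia_i^\top\succ0$. Lemma 7 gives
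$$
\beta_i\le s_i^{-1/2}\le b_iw_i,\qquad M_{ij}\le y_{ij}^{-1}\le b_ib_j\Gamma_{ij}\quad((i,j)\in\mathcal E).
$$
For the remaining pairs $i\le j$ we have $M_{ij}=0\le b_ib_j\Gamma_{ij}$. So (5) yields
$$
N_{ij}\le b_ib_j(\Gamma_{ij}+\kappa^2w_iw_j)\qquad\text{for all }i,j.
$$
Let $\mu\ge0$ and $\nu_i=\mu_ib_i$. By (7),
$$
\mu^\top N\mu\le\nu^\top(\Gamma+\kappa^2ww^\top)\nu\le(\mathbf 1^\top\nu)^2=(\mu^\top b)^2 .
$$
As $\mu^\top b\ge0$, Lemma 6(b) supplies $c$ such that $(R,c)$ satisfies (4). Lemma 5 now gives $b\in F_\varepsilon$ and the claim about $\alpha$. ∎

**Example.** Take $n=1$, $\Sigma=1$, $a_1=1$, $a_2=-1$. The best choices are $R=s_i=1$, $y_{12}=1/2$ and $w_i=1/b_i$. The system becomes
$$
b_1,b_2\ge\kappa,\qquad\sqrt{(b_1^2-\kappa^2)(b_2^2-\kappa^2)}\ge\kappa^2+2-b_1b_2 .
$$
For $b_1=b_2$ this is Chebyshev's condition $b_1^2\ge1/\varepsilon$. For large $b_2$ it is Cantelli's condition $b_1\ge\kappa$.

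## 3. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** We verify the hypotheses of the ellipsoid method. Call a positive number *moderate* if the absolute value of its logarithm is bounded by a polynomial in the input length. Let $S$ be the convex set of solutions $z=(b,R,s,w,y,\Gamma)$ of (S1)–(S4).

*Outer bounds.* All variables other than $b$ have moderate upper bounds on $S$. The trace constraint bounds $R\succ0$. The matrix inequalities in (S2) and (S3) give
$$
s_i\le\frac{\lambda_{\max}(R)}{\|a_i\|_2^2},\qquad
y_{ij}\le\frac{\lambda_{\max}(R)}{\|a_i\|_2\|a_j\|_2-a_i^\top a_j},
$$
and these denominators are moderate for rational data. Finally, (7) gives $w_i\le1/\kappa$ and $\Gamma_{ij}\le2$.

*An inner ball.* Take
$$
R=\frac{I}{2\operatorname{tr}\Sigma},\qquad\Gamma=\tfrac12\mathbf 1\mathbf 1^\top-\tfrac14I,\qquad s_i=w_i=y_{ij}=\eta,\qquad b_i=\eta^{-2}.
$$
For a sufficiently small moderate $\eta$, every constraint holds with moderate slack. So $S$ contains a ball $U$ of moderate radius whose centre has moderate norm.

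*The algorithm.* For a level $\gamma$, let $T_\gamma$ be the set of $(x,z)$ with
$$
z\in S,\quad b\le b(x)+\delta\mathbf 1,\quad Hx\le h+\delta\mathbf 1,\quad\|x\|_\infty\le\rho+1,\quad f^\top x\le\gamma+\delta/2 .
$$
This convex set lies in a ball of moderate radius. It has an exact polynomial-time separation oracle: use Gaussian elimination for the matrix inequalities and tangent inequalities for the products.

Suppose $\mathrm{OPT}\le\gamma$. Let $x^*$ be feasible with $f^\top x^*\le\gamma$, and let $z^*\in S$ have first component $b(x^*)$. If $\theta$ is $\delta$ times a sufficiently small moderate number, then
$$
T_\gamma\supseteq\{x:\|x-x^*\|_2\le\theta\}\times\big((1-\theta)z^*+\theta U\big).
$$
So $T_\gamma$ contains a ball whose radius is $\delta$ times a moderate number. The ellipsoid method [10, Chapter 3] therefore either finds a point of $T_\gamma$ or certifies $\mathrm{OPT}>\gamma$, in polynomial time.

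Run it first with $\gamma=\rho\|f\|_1$. If it certifies $\mathrm{OPT}>\gamma$, then (P) is infeasible. Otherwise bisect on $[-\rho\|f\|_1-1,\ \rho\|f\|_1]$ down to width $\delta/2$. The last point found has $f^\top x\le\mathrm{OPT}+\delta$. It has $b(x)+\delta\mathbf 1\in F_\varepsilon$ because $F_\varepsilon$ is upward closed. ∎

**Proof of Corollary 3.** Intersections preserve convexity, so fix one mean and covariance. Let $x_0,x_1$ be feasible, let $t\in(0,1)$, and put $x_t=(1-t)x_0+tx_1$. Write $K_u=\{\xi:g(x_u,\xi)\le0\}$ for $u\in\{0,t,1\}$.

The sets $K_0,K_1$ are nonempty. The set $K_t$ is closed and convex, and it contains $(1-t)K_0+tK_1$. If $K_t=\mathbb R^n$ there is nothing to prove. Otherwise write $K_t$ as a countable intersection of half-spaces $\{a_i^\top\xi\le b_i\}$, $i\ge1$.

Put $b_i^u=\sup_{\xi\in K_u}a_i^\top\xi$ for $u=0,1$. Then $(1-t)b_i^0+tb_i^1\le b_i$, so these numbers are finite. For each $m$, both $(b_i^0)_{i\le m}$ and $(b_i^1)_{i\le m}$ satisfy the robust chance constraint for the first $m$ rows. By Theorem 1 and the reductions in §1.1, so does $(b_i)_{i\le m}$. Letting $m\to\infty$ gives $\mathbb P(K_t)\ge1-\varepsilon$ for every admissible $\mathbb P$. ∎

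## 4. Proof of Theorem 4

Note that $b\in F_\varepsilon$ if and only if $b\in\Omega$ and $r(b)\ge\kappa$.

**Part (a).** Substitute $\tilde w=\kappa w$ in Theorem 1. The only constraints involving $\varepsilon$ or $w$, apart from nonnegativity, become
$$
b_i^2\tilde w_i^2s_i\ge\kappa^2,\qquad\Gamma+\tilde w\tilde w^\top\preceq\mathbf 1\mathbf 1^\top .
$$
Take solutions for $(b,\kappa)=(b^0,r(b^0))$ and $(b^1,r(b^1))$. With weights $1-t$ and $t$, form geometric means of $b$ and $\kappa$, and arithmetic means of $R,s,\tilde w,y,\Gamma$.

The trace and matrix inequalities are convex and do not involve $b$ or $\kappa$, so they persist. The product inequalities persist by the arithmetic–geometric mean inequality. Theorem 1 gives (a).

**Parts (b) and (c).** Change coordinates so that $\Sigma=I$. For $\mu\ge0$, $\alpha>0$ and $k>0$, define
$$
C(\mu,\alpha,k)=(1+k^2)\Big(\sum_j\frac{\mu_j}{\alpha_j}\Big)\sum_i\mu_i\alpha_ia_ia_i^\top-A^\top\mu\mu^\top A .
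$$
The next lemma uses the maximal-covariance formula of Olkin and Pukelsheim [15]. A related formula for expected maxima appears in [1].

**Lemma 8.** *The matrix $C(\mu,\alpha,\kappa)$ is positive semidefinite. Constraint (1) holds if and only if $\mu^\top b\ge\operatorname{tr}\big(C(\mu,\alpha,\kappa)^{1/2}\big)$ for all $\mu\ge0$.*

*Proof.* Set $\alpha_0=b_0=0$ and $a_0=0$. By (3), $\varepsilon$ times the left side of (1) equals
$$
\sup\ \mathbb E\big[\alpha_J(a_J^\top\xi-b_J)\big].
$$
Here the supremum is over joint laws of $\xi$ and an index $J\in\{0,\dots,m\}$ such that the law of $\xi$ is in $\mathcal P$ and $\mathbb P(J\ne0)=\varepsilon$. Indeed, given $\zeta$, let $J$ be a maximizing index with conditional probability $\zeta$, and $0$ otherwise. Conversely, given $J$, take $\zeta=\mathbb P(J\ne0\mid\xi)$.

Fix the law of $J$, and put $\mu_i=\alpha_i\mathbb P(J=i)$ and $V=\alpha_Ja_J$. Then
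$$
\sum_{j\ge1}\mu_j/\alpha_j=\varepsilon,\qquad\mathbb E[\alpha_Jb_J]=\mu^\top b,\qquad\operatorname{Cov}V=C(\mu,\alpha,\kappa)=:C .
$$
In an orthonormal eigenbasis of $C$,
$$
\mathbb E[V^\top\xi]=\sum_l\operatorname{Cov}(V_l,\xi_l)\le\sum_l\sqrt{C_{ll}}=\operatorname{tr}(C^{1/2}).
$$
Equality is attained by taking $\xi_l=(V_l-\mathbb EV_l)/\sqrt{C_{ll}}$ when $C_{ll}>0$, and independent random signs for the other coordinates.

This proves the lemma with $\mu$ restricted to $\sum_j\mu_j/\alpha_j=\varepsilon$. The restriction can be dropped because $C$ is homogeneous of degree two in $\mu$. ∎

**Lemma 9.** *Let $L(t)$ be a smooth matrix-valued function on $[0,1]$ with $L''L^\top+L(L'')^\top\succeq0$. Then the nuclear norm $\psi(t)=\operatorname{tr}\big((LL^\top)^{1/2}\big)$ is convex in $t$.*

*Proof.* Fix $t_0\in(0,1)$ and a reduced singular value decomposition $L(t_0)=UDW^\top$. Put
$$
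Q=UD^{-1}U^\top\succeq0,\qquad Y=UW^\top=QL(t_0),
$$
with $Q=0$ and $Y=0$ if $L(t_0)=0$. The matrix $Y$ has operator norm at most $1$. So $\ell(t)=\operatorname{tr}(L(t)Y^\top)$ satisfies $\ell\le\psi$ and $\ell(t_0)=\psi(t_0)$. Moreover,
$$
\ell''(t_0)=\operatorname{tr}\big(L''(t_0)L(t_0)^\top Q\big)\ge0 .
$$

Suppose the continuous function $\psi$ is not convex. Then for some $\eta>0$ and some affine function $\chi$, the function $\psi(t)+\eta t^2-\chi(t)$ has a local maximum at an interior point $t_0$. The corresponding function $\ell(t)+\eta t^2-\chi(t)$ also has a local maximum there. But its second derivative at $t_0$ is positive, a contradiction. ∎

Now suppose that, for $u=0,1$, the pair $(b^u,\alpha^u)$ satisfies (1) at risk level $1/(1+\kappa_u^2)$, where $\kappa_u>0$. Define
$$
b^t=(1-t)b^0+tb^1,\qquad k(t)=(1-t)\kappa_0+t\kappa_1,\qquad
\alpha_i(t)=(\alpha_i^0)^{1-\theta(t)}(\alpha_i^1)^{\theta(t)},
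$$
where
$$
\theta(t)=\int_0^t\frac{du}{1+k(u)^2}\bigg/\int_0^1\frac{du}{1+k(u)^2}.
$$

**Claim.** *The pair $(b^t,\alpha(t))$ satisfies (1) at risk level $1/(1+k(t)^2)$.*

*Proof.* Fix $\mu\ge0$. For each ordered pair $(i,j)$, including $i=j$, put
$$
p=\sqrt{\alpha_i/\alpha_j}\;a_i,\qquad q=\sqrt{\alpha_j/\alpha_i}\;a_j,\qquad
G=G_{ij}=[\,p-q,\ \ kp,\ \ kq\,]\in\mathbb R^{n\times3}.
$$
Then $GG^\top=(1+k^2)(pp^\top+qq^\top)-a_ia_j^\top-a_ja_i^\top$. Let $L(t)$ be the horizontal concatenation of the blocks $\sqrt{\mu_i\mu_j/2}\;G_{ij}$. Summing over pairs gives
$$
LL^\top=C(\mu,\alpha(t),k(t)).
$$

For a fixed pair, $p'=\lambda p$ and $q'=-\lambda q$, where $\lambda(t)$ is a constant multiple of $\theta'(t)$. Thus $(1+k^2)\lambda$ is constant, that is,
$$
(1+k^2)\lambda'+2kk'\lambda=0.\tag{8}
$$
Since $k''=0$,
$$
G''=\lambda^2G+\big[\,\lambda'(p+q),\ \ (k\lambda'+2k'\lambda)p,\ \ -(k\lambda'+2k'\lambda)q\,\big].
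$$
Therefore
$$
G''G^\top=\lambda^2GG^\top+\big((1+k^2)\lambda'+2kk'\lambda\big)(pp^\top-qq^\top)+\lambda'(qp^\top-pq^\top).
$$
The middle term vanishes by (8), and the last term is antisymmetric. Summing over pairs shows that $L$ satisfies the hypothesis of Lemma 9. Applying Lemma 9, and then Lemma 8 at the two endpoints, we get
$$
\operatorname{tr}\big(C(\mu,\alpha(t),k(t))^{1/2}\big)\le(1-t)\mu^\top b^0+t\mu^\top b^1=\mu^\top b^t .
$$
The path $\alpha(t)$ does not depend on $\mu$, so Lemma 8 proves the claim. ∎

For (b), take $\kappa_u=r(b^u)$ and choose $\alpha^u$ by Lemma 5. The claim gives $b^t\in\Omega$ and $r(b^t)\ge k(t)$.

For (c), take $\kappa_0=\kappa_1=\kappa$, so that $\theta(t)=t$. The claim is then exactly convexity in $(b,\log\alpha)$. Since $\alpha\mapsto\log\alpha$ is a homeomorphism, local minimizers in $(x,\alpha)$ correspond to local minimizers of a convex program and are therefore global. This completes the proof of Theorem 4. ∎

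## 5. Decision-dependent rows

The following reduction shows that the restriction to a fixed matrix $A$ is needed. Related hardness results for other moment sets appear in [11].

**Proposition 10.** *Fix a rational $\varepsilon\in(0,1)$. If the rows $a_i$ may depend affinely on $x$, the task in Theorem 2 is strongly NP-hard. This holds even when $\Sigma$ is a multiple of the identity and $1/\delta$ is polynomially bounded.*

*Proof.* Given a graph and an integer $k\ge1$, index $x$ and $\xi$ by the vertices. Put $\Sigma=(\varepsilon/k)I$ and $\delta=1/(24k)$. Impose $0\le x\le\mathbf 1$ and $x_u+x_v\ge1$ for each edge $uv$. The joint safety conditions are $\pm x_v\xi_v\le x_v$ for all vertices $v$.

If there is a vertex cover of size at most $k$, its indicator vector is feasible by Chebyshev's inequality and the union bound.

Suppose there is no such cover, and let $x$ satisfy the linear constraints to within $\delta$. The set $\{v:x_v\ge1/3\}$ is a vertex cover, so it contains a set $W$ of $k+1$ vertices. For $v\in W$, the relaxed condition $|x_v\xi_v|\le x_v+\delta$ fails whenever $|\xi_v|>1+1/(8k)$.

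Put $\eta=(1-\varepsilon)/2$ and $T=\sqrt{(k+1)/(k+\eta)}$. Then
$$
T^2\ge1+\frac1{3k}>\Big(1+\frac1{8k}\Big)^2 .
$$
Place mass $\varepsilon/(2kT^2)$ at each point $\pm Te_v$, $v\in W$, where $e_v$ is the coordinate vector. All these points violate the relaxed conditions. Their total mass is $\varepsilon(1+\eta/k)$, which lies strictly between $\varepsilon$ and $1$.

Distribute the remaining mass symmetrically on the other coordinate axes so that each has variance $\varepsilon/k$. If there are no other axes, put it at the origin. The resulting law lies in $\mathcal P$ and violates the relaxed chance constraint. An algorithm as in Theorem 2 would therefore decide Vertex Cover. ∎
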